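\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathbf{W}}
\DeclareMathOperator*{\osc}{osc}

\title[Boundary regularity for the Neumann problem]{A BOUNDARY REGULARITY RESULT FOR THE NEUMANN PROBLEM IN GROMOV HYPERBOLIC DOMAINS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in a Gromov hyperbolic domain, solutions of the homogeneous Neumann problem for equations of $p$-Laplace type satisfy a Harnack inequality and are H\"older continuous up to the boundary. For $p=n$ the Harnack inequality characterizes Gromov hyperbolicity. We also obtain two-sided potential estimates and a Wiener criterion for the mixed problem.
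\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Sobolev functions that solve a Neumann problem in a rough domain. Koskela--Zhang \cite{KZ} proved that functions with bounded gradient are dense in $W^{1,p}$ on bounded simply connected planar domains. Koskela--Rajala--Zhang \cite{KRZ} extended this to bounded domains in $\R^n$ that are Gromov hyperbolic in the quasihyperbolic metric, a class which includes all bounded quasiconformal images of uniform domains. Nandi--Rajala--Schultz \cite{NRS} and Nandi \cite{N} obtained the corresponding results for homogeneous spaces of higher order. These theorems show that the Neumann problem in such a domain is the same whether it is posed with Lipschitz or with Sobolev test functions. They give no pointwise information about its solutions.

Let us recall what is known about that question. The Harnack inequality and H\"older continuity up to the boundary are classical in Lipschitz domains. For linear equations they were proved in inner uniform domains by Gyrya--Saloff-Coste \cite{GSC}; see also David--Decio--Engelstein--Mayboroda--Michetti \cite{DDEMM} and Hofmann--Sparrius \cite{HS}. For the $p$-Laplacian in uniform domains see Capogna--Kline--Korte--Shanmugalingam--Snipes \cite{CKKSS}. Certain domains built from Lipschitz blocks were studied by Bass--Burdzy--Chen \cite{BBC}. The general results rest on a doubling measure and a Poincar\'e inequality at all scales. A Gromov hyperbolic domain need have neither: by Buckley--Koskela \cite{BK}, a bounded one supports the Sobolev--Poincar\'e inequality for an exponent $p<n$ only if it is a John domain. For $p=n$ one can appeal to conformal invariance and the uniformization of Bonk--Heinonen--Koskela \cite{BHK}, but for $p\neq n$ this introduces a weight which need not be doubling. We show that the regularity theory nevertheless holds in every Gromov hyperbolic domain, for every $p$.

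Let $\Omega\subsetneq\R^n$ be a domain, $n\ge2$, and let $1<p<\infty$. We fix a Carath\'eodory map $\A:\Omega\times\R^n\to\R^n$ with the usual structure \cite{HKM}: it is strictly monotone in the second variable and, for some $\Lambda\ge1$,
\[
\A(x,v)\cdot v\ge\Lambda^{-1}|v|^p,\qquad |\A(x,v)|\le\Lambda|v|^{p-1},\qquad \A(x,sv)=s|s|^{p-2}\A(x,v)\quad(s\ne0).
\]
Write $\E(u,\varphi)=\int\A(x,\nabla u)\cdot\nabla\varphi\,dx$. A \emph{test function} in an open set $G\subset\Omega$ is a function $\varphi\in L^{1,p}(\Omega)$ whose support, taken relative to $\Omega$, lies in $G$. Thus no condition is imposed on $\partial\Omega$. We call $u\in L^{1,p}(G)$ a \emph{Neumann solution} in $G$ if $\E(u,\varphi)=0$ for all test functions $\varphi\geq0$ in $G$. Neumann \emph{supersolutions} and \emph{subsolutions} are defined by $\E(u,\varphi)\ge0$ and $\E(u,\varphi)\le0$.

Balls are not the right sets for a Harnack inequality, since a ball may contain a narrow neck. Let $\gamma$ be a quasihyperbolic geodesic segment or ray of quasihyperbolic length $T\le\infty$. Using the Gromov product (see Section \ref{notation}), define the \emph{height} and the \emph{shadows} of $\gamma$ by
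\[
h(x)=\sup_t\,(x\,|\,\gamma(t))_{\gamma(0)},\qquad U(t)=\{x\in\Omega:h(x)>t\}.
\]
For a radius of the unit ball ending at $\xi$, the shadow $U(t)$ is roughly the part of the ball within distance $e^{-t}$ of $\xi$. Our main result is the following.

\begin{thm}\label{main}
Let $\Omega\subsetneq\R^n$ be a $\delta$-Gromov hyperbolic domain. There are $L=L(n,\delta)$ and $C=C(n,p,\Lambda,\delta)$ such that for every geodesic $\gamma$, every $0\le t<T-L$ and every Neumann solution $u\ge0$ in $U(t)$,
\begin{equation}\label{harnack}
\sup_{U(t+L)}u\le C\inf_{U(t+L)}u .
\end{equation}
Conversely, a domain $\Omega\subsetneq\R^n$ in which this holds for the $n$-Laplacian, with some constants $L$ and $C$, is Gromov hyperbolic.
\end{thm}

Let $\varrho(x,y)$ be the infimum of the diameters of curves joining $x$ and $y$ in $\Omega$.

\begin{cor}\label{holder}
Let $\Omega$ be a bounded $\delta$-Gromov hyperbolic domain and let $u$ be a Neumann solution in $\Omega\setminus K$, where $K\subset\Omega$ is compact. Then $u$ extends continuously to the Gromov boundary. Moreover, there are a compact set $K'\subset\Omega$ and a constant $C_u$ such that
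\[
|u(x)-u(y)|\le C_u\,\varrho(x,y)^\alpha\qquad\text{for }x,y\in\Omega\setminus K',
\]
where $\alpha=\alpha(n,p,\Lambda,\delta)>0$.
\end{cor}

In particular, one exponent $\alpha(p,\Lambda)$ serves for all bounded simply connected planar domains, and in a planar Jordan domain $u$ is continuous up to $\partial\Omega$.

Next we allow sources, both inside $\Omega$ and on its boundary. For a Neumann supersolution $u$ in $G$ and an open set $D\subset G$, put
\[
\mu(D)=\sup\{\E(u,\varphi):\varphi\text{ is a test function in }D,\ 0\le\varphi\le1\}.
\]
For smooth data this is the integral of $-\operatorname{div}\A(x,\nabla u)$ over $D$ plus the conormal flux through the adjacent part of $\partial\Omega$. With $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $B_x=B(x,d(x)/8)$, set
\[
\W(t_1,t_2)=\int_{t_1}^{t_2}\left(\frac{\mu(U(t))}{d(\gamma(t))^{n-p}}\right)^{\frac1{p-1}}dt .
\]
The following is a boundary counterpart of the estimate of Kilpel\"ainen--Mal\'y \cite{KM}.

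\begin{thm}\label{wolff}
Let $\Omega$ be $\delta$-Gromov hyperbolic, let $s\ge0$, and let $u\ge0$ be a Neumann supersolution in $U(s)$. For every finite $\tau$ with $s+5L\le\tau\le T$,
\[
C^{-1}\W(s+5L,\tau)\le\inf_{U(\tau-L)}u\le\inf_{B_{\gamma(\tau)}}u\le C\inf_{U(s+3L)}u+C\,\W(s,\tau),
\]
where $C=C(n,p,\Lambda,\delta)$.
\end{thm}

Finally we consider the mixed, or Zaremba, problem. Let $F$ be a closed subset of the Gromov compactification $\Omega^*$. Let $V_F$ be the closure in $L^{1,p}(\Omega)$ of the functions that vanish near $F$, and assume that $1\notin V_F$. For $f\in L^{1,p}(\Omega)\cap C(\Omega^*)$ there is a unique $u_f\in f+V_F$ with $\E(u_f,\varphi)=0$ for all $\varphi\in V_F$. It has Dirichlet data $f$ on $F$ and zero Neumann data elsewhere. A point $\xi\in F\setminus\Omega$ is \emph{regular} if $u_f$ has the essential limit $f(\xi)$ at $\xi$ for every such $f$. Fix a geodesic ray $\gamma$ ending at $\xi$ and, taking closures in $\Omega^*$, put
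\[
c_j=\inf\left\{\int_\Omega|\nabla\varphi|^p:\ \varphi=0\text{ a.e. outside }U(jL),\ \ \varphi\ge1\text{ near }F\cap\overline{U(jL+L)}\right\}.
\]

\begin{thm}\label{wiener}
Let $\Omega$ be Gromov hyperbolic. The point $\xi$ is regular if and only if
\[
\sum_{j=1}^\infty\left(\frac{c_j}{d(\gamma(jL))^{n-p}}\right)^{\frac1{p-1}}=\infty .
\]
\end{thm}

Criteria of this kind were obtained for the point at infinity of a half-cylinder by Kerimov--Maz'ya--Novruzov \cite{KMN} and Bj\"orn--Mwasa \cite{BM}. For the Dirichlet problem the criterion is due to Wiener, Maz'ya, Gariepy--Ziemer \cite{GZ} and Kilpel\"ainen--Mal\'y \cite{KM}.

The new ingredient in the proofs is a family of Lipschitz cut-off functions whose gradients are supported in a John subset of $\Omega$ (Proposition \ref{cutoff}). They are obtained by removing the superfluous local maxima of an inner distance function, an operation that goes back to Lebesgue \cite{Le}. The ball separation property forces the result to be constant far inside each of the `tentacles' that appear in \cite{KRZ,N}. Energy estimates with these cut-offs involve the size of the solution only on the John subset, where a Sobolev inequality is available. There we run the iteration of Moser \cite{Mo} and Serrin \cite{Se}, with the device of Bombieri--Giusti \cite{BG}, and a maximum principle carries the bounds to the rest of the shadow. For Theorem \ref{wolff} we adapt the method of Poisson modifications of Trudinger--Wang \cite{TW}.

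It is not enough to assume that the whole domain is John. The example of Koskela \cite{K}, which obstructs density, also obstructs regularity.

\begin{exm}\label{sieve}
Let $1<p<n$. By \cite{K} there is a compact nowhere dense subset $E$ of the hyperplane $\R^{n-1}$ which is not removable for $W^{1,p}(\R^n)$. Let $\Omega=B\setminus E$, where $B$ is a large ball centred at the origin. Then $\Omega$ is a John domain whose inner metric is the Euclidean metric, but the H\"older estimate of Corollary \ref{holder} fails in $\Omega$ for the $p$-Laplacian.
\end{exm}

Sections \ref{notation} and \ref{prelims} contain notation and preliminaries. In Section \ref{sec-harnack} we state the result on cut-off functions and deduce \eqref{harnack}, Corollary \ref{holder} and Example \ref{sieve}. Theorems \ref{wolff} and \ref{wiener} are proved in Section \ref{sec-potential}. In Section \ref{sec-hyperbolic} we construct the cut-off functions and prove the converse part of Theorem \ref{main}.

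\section{Notation}\label{notation}

Curves are rectifiable. We write $\lambda$ for the inner length metric of $\Omega$ and $k$ for the quasihyperbolic metric, which has length element $|dx|/d(x)$. The space $(\Omega,k)$ is proper and geodesic. The word geodesic always refers to $k$, geodesics are parametrized by $k$-length, and $[x,y]$ is a geodesic from $x$ to $y$. The Gromov product is
\[
(x|y)_o=\tfrac12\big(k(o,x)+k(o,y)-k(x,y)\big).
\]
It does not decrease when $x$ moves away from $o$ along a geodesic issuing from $o$.

The space $L^{1,p}(G)$ consists of the functions in $W^{1,p}_{\rm loc}(G)$ with gradient in $L^p(G)$. We norm $L^{1,p}(\Omega)$ by $\|\nabla f\|_p+\|f\|_{L^p(B)}$ for a fixed ball $B\Subset\Omega$. For $D\subset\Omega$, we denote by $V(D)$ the subspace of functions that vanish a.e.\ outside $D$. The mean value of $f$ over $B$ is $f_B$. Suprema and infima of Sobolev functions are essential, and $\kappa=n/(n-1)$. Unless otherwise indicated, $C$ and $c$ are positive constants depending only on $n,p,\Lambda,\delta$.

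\section{Preliminaries}\label{prelims}

\subsection{Whitney balls}
In any domain we have
\begin{equation}\label{elementary}
\lambda(x,y)\le(e^{k(x,y)}-1)\,d(x),\qquad d(y)\le e^{k(x,y)}d(x),
\end{equation}
and $k(x,y)\le1/7$ for $y\in B_x$. Choose points $y_0=x,\dots,y_m=y$ on $[x,y]$ in steps of length $1/20$, the last step possibly shorter. The balls $B_{y_i}$ have bounded overlap, and consecutive ones share a fixed proportion of their volume. The Poincar\'e inequality on balls and H\"older's inequality give
\begin{equation}\label{chain}
|f_{B_x}-f_{B_y}|\le C\sum_i d(y_i)^{1-n}\int_{B_{y_i}}|\nabla f|\le C\Big(\sum_i d(y_i)^{\frac{p-n}{p-1}}\Big)^{1-\frac1p}\|\nabla f\|_p .
\end{equation}
In particular, the left side is at most $C(n,p,K)\,d(x)^{1-n/p}\|\nabla f\|_p$ when $k(x,y)\le K$.

\subsection{Some geometric conditions}
The domain $\Omega$ is \emph{$\delta$-Gromov hyperbolic} if each side of each geodesic triangle lies in the $\delta$-neighbourhood of the other two sides. After enlarging $\delta$ we may assume that $\delta\ge1$ and that the following standard properties hold \cite[Chapter III.H]{BH}. If $\alpha$ and $\beta$ are geodesics from $w$ to $x$ and to $y$, then
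\begin{equation}\label{tripod}
k(\alpha(t),\beta(t))\le\delta\qquad\text{for }0\le t\le(x|y)_w .
\end{equation}
Consequently $k(w,[x,y])\le(x|y)_w+\delta$, and
\begin{equation}\label{fourpoint}
(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta .
\end{equation}

\begin{thm}[\cite{BHK}, \cite{BB}]\label{separation}
In a $\delta$-Gromov hyperbolic domain there is $c_0=c_0(n,\delta)\ge1$ such that every geodesic $[x,x']$ has the following properties.
\begin{enumerate}
\item[(i)] \emph{(Gehring--Hayman)} Its Euclidean length is at most $c_0\lambda(x,x')$.
\item[(ii)] \emph{(Ball separation)} If $y\in[x,x']$, then every curve from $x$ to $x'$ in $\Omega$ contains a point $w$ with $\lambda(y,w)\le c_0d(y)$.
\end{enumerate}
\end{thm}

By \eqref{elementary}, part (ii) remains true when $k(y,[x,x'])\le K$, with $(c_0+1)e^K$ in place of $c_0$. From now until Section \ref{converse} we assume that $\Omega$ is $\delta$-Gromov hyperbolic, except in the proof of Example \ref{sieve}.

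The height $h$ is $1$-Lipschitz with respect to $k$, and $h(\gamma(t))=t$. If $\gamma=[o,a]$, then $h(x)=(x|a)_o$, and the reversed geodesic has height $T-h$. If $\gamma$ is a ray ending at $\xi$, then the shadows are the traces on $\Omega$ of a neighbourhood basis of $\xi$ in $\Omega^*$.

\begin{lem}\label{height}
Let $z=\gamma(s)$ and $x\in\Omega$.
\begin{enumerate}
\item[(i)] If $\gamma=[o,a]$, then $(x|a)_z\ge h(x)-s$ and $(x|o)_z\ge s-h(x)$.
\item[(ii)] If $y\in[z,x]$, then $\min\{s,h(x)\}-2\delta\le h(y)\le\max\{s,h(x)\}+2\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\gamma=[o,a]$. By reversal it suffices to prove the first inequality of each part. In (i) it follows from $k(z,x)\ge k(o,x)-s$ and $k(z,a)=T-s$. In (ii), the triangle inequality and \eqref{fourpoint} give
\[
(y|z)_o\ge(x|z)_o\ge\min\{h(x),s\}-\delta,\qquad h(y)\ge\min\{(y|z)_o,s\}-\delta .
\]
For a ray we pass to the limit along its initial segments.
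\end{proof}

\begin{defn}[John core]
For $z\in\Omega$ and $M\ge1$, let $J(z,M)$ be the set of $x\in\Omega$ for which some geodesic $[z,x]$ satisfies $\lambda(x,y)\le Md(y)$ for all $y\in[z,x]$.
\end{defn}

This set lies in $\overline B(z,Md(z))$, and it is relatively closed by the Arzel\`a--Ascoli theorem.

\begin{lem}\label{john}
Let $J=J(z,M)$, $r=d(z)$ and $d\nu=r^{-n}\chi_J\,dx$.
\begin{enumerate}
\item[(i)] If $k(z,z')\le K$, then $J\subset J(z',(M+1)e^{K+\delta})$.
\item[(ii)] Let $E\subset J$ be measurable. Let $G\subset\Omega$ be an open set that contains $B_y$ whenever $y$ lies on a geodesic from $z$ to a point of $E$. Then for $f\in L^{1,p}(G)$,
\[
\|f-f_{B_z}\|_{L^{\kappa p}(E,\nu)}\le C(n,p,\delta,M)\,r^{1-n/p}\|\nabla f\|_{L^p(G)} .
\]
\end{enumerate}
\end{lem}
\begin{proof}
Every point of $[z',x]$ is within $K+\delta$ of $[z,x]$, so (i) follows from \eqref{elementary}.

For (ii), let $x\in E$ and take the chain $B_{y_i}$ along the geodesic in the definition of $J$. By Theorem \ref{separation}(i) these balls lie in $B(x,Cr)$. For $w\in B_{y_i}$ we have $|x-w|\le(M+1)d(y_i)$. We combine the first inequality in \eqref{chain} with the usual bound for $|f(x)-f_{B_x}|$ by a Riesz potential. This gives, for a.e.\ $x\in E$,
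\[
|f(x)-f_{B_z}|\le C\int_{G\cap B(x,Cr)}\frac{|\nabla f(w)|}{|x-w|^{n-1}}\,dw .
\]
Since $\frac1p-\frac1{\kappa p}<\frac1n$, Young's convolution inequality yields the claim.
\end{proof}

By (ii) and \eqref{chain}, if $f\in L^{1,p}(\Omega)$ vanishes on a ball $B_y$ with $k(y,z)\le K$, then
\begin{equation}\label{sobolev}
\Big(\int|f|^{\kappa p}\,d\nu\Big)^{1/\kappa}\le C(n,p,\delta,M,K)\,r^{p-n}\int_\Omega|\nabla f|^p .
\end{equation}

\subsection{Solutions and subsolutions}
Let $V$ be a closed subspace of $L^{1,p}(\Omega)$ with $1\notin V$. Then $\|\nabla\cdot\|_p$ is an equivalent norm on $V$. By the Browder--Minty theorem, each bounded linear functional on $V$ equals $\E(u,\cdot)$ for exactly one $u$ in a prescribed affine space $u_0+V$.

We shall often use the following comparison argument. Suppose that $\varphi$ vanishes on a ball, that $\nabla\varphi$ is the restriction of $\nabla u-\nabla v$ to $\{\varphi>0\}$, and that $\E(u,\varphi)\le\E(v,\varphi)$. Then $\varphi=0$, by strict monotonicity.

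The operations $\max$ and $\min$ are continuous on $L^{1,p}(\Omega)$. Hence $V_F$ is an \emph{ideal}: if $\psi\in L^{1,p}(\Omega)$ and $|\psi|\le|\varphi|$ with $\varphi\in V_F$, then $\psi\in V_F$. Indeed, if $\varphi_i\to\varphi$ vanish near $F$, then so do $\min\{\psi^\pm,|\varphi_i|\}\to\psi^\pm$.

\begin{lem}\label{positivepart}
Let $u\in L^{1,p}(G)$. Suppose that $\E(u,\min\{\varphi,u^+/\epsilon\})=0$ for all $\epsilon>0$ and all test functions $\varphi\ge0$ in $G$. Then $u^+$ is a Neumann subsolution in $G$.
\end{lem}
\begin{proof}
The integrand is nonnegative where $u^+\le\epsilon\varphi$. Therefore $\int_{\{u^+>\epsilon\varphi\}}\A(x,\nabla u)\cdot\nabla\varphi\le0$. Let $\epsilon\to0$.
\end{proof}

\section{The Harnack inequality}\label{sec-harnack}

\subsection{Cut-off functions}
The next proposition is proved in Section \ref{construction}. It fixes the constant $L$ in all our theorems.

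\begin{prop}\label{cutoff}
There are $L\ge16\delta$ and $M\ge1$, depending only on $n$ and $\delta$, with the following property. For every geodesic $\gamma$ and every $0\le t\le T-L/2$ there is a locally Lipschitz function $\eta_t:\Omega\to[0,1]$ such that
\begin{enumerate}
\item[(i)] $\eta_t=0$ where $h\le t+2\delta$, and $\eta_t=1$ where $h\ge t+L/2-2\delta$;
\item[(ii)] $|\nabla\eta_t|\le M\,d(\gamma(t))^{-1}\chi_{J(\gamma(t),M)}$ a.e.;
\item[(iii)] $\eta_t$ extends continuously to $\Omega^*$.
\end{enumerate}
\end{prop}

We treat shadows and the layers between them simultaneously. Let $G,\hat\zeta,\zeta$ be given by one of the following:
\begin{align*}
&\text{(I)} && G=U(t), && \hat\zeta=\eta_t, && \zeta=\eta_{t+L/2}, && t+L\le T;\\
&\text{(II)} && G=\{t<h<t+2L\}, && \hat\zeta=\eta_t-\eta_{t+3L/2}, && \zeta=\eta_{t+L/2}-\eta_{t+L}, && t+2L\le T.
\end{align*}
Put $z=\gamma(t+L)$, $r=d(z)$ and $D=\{\zeta>1/2\}$. The set $D$ contains $U(t+L)$ in case (I), and it contains $\{|h-t-L|<1\}$ in case (II).

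\begin{prop}\label{moser}
Let $u\ge0$.
\begin{enumerate}
\item[(i)] If $u$ is a Neumann subsolution in $G$, then $\sup_Du\le C\big(u_{B_z}+r^{1-n/p}\|\nabla u\|_{L^p(G)}\big)$.
\item[(ii)] If $u$ is a Neumann solution in $G$, then
\[
\sup_Du\le C\inf_Du\qquad\text{and}\qquad\int_D|\nabla u|^p\le Cr^{n-p}\big(\inf_Du\big)^p .
\]
\end{enumerate}
\end{prop}

Case (I) of part (ii) gives \eqref{harnack}.

\subsection{Proof of Proposition \ref{moser}}
By Lemma \ref{john}(i) there is a John core $J=J(z,C)$ such that $|\nabla\zeta|+|\nabla\hat\zeta|\le Cr^{-1}\chi_J$. Let $\nu$ be the corresponding measure, whose total mass is at most $C$. Put
\[
E_\sigma=J\cap\{\zeta>\sigma\},\qquad0\le\sigma<1 .
\]
Let $y$ lie on a geodesic from $z$ to a point of $E_0$. By Lemma \ref{height}(ii) we have $h(y)\ge t+L/2$, and in case (II) also $h(y)\le t+3L/2$. Hence $B_y$ lies in the interior of $\{\hat\zeta=1\}$, and Lemma \ref{john}(ii) gives
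\begin{equation}\label{poincare}
\|f-f_{B_z}\|_{L^p(E_0,\nu)}\le Cr^{1-n/p}\|\hat\zeta\,\nabla f\|_p,\qquad f\in L^{1,p}(G).
\end{equation}
In particular $u\in L^p(E_0)$, which makes the test functions below admissible. For $0\le\sigma<\sigma'<1$ let
\[
\psi=\min\Big\{1,\frac{(\zeta-\sigma)^+}{\sigma'-\sigma}\Big\},\qquad\text{so that}\qquad|\nabla\psi|\le\frac{C}{(\sigma'-\sigma)r}\,\chi_{E_\sigma}.
\]

\emph{Step 1: a maximum principle.} Let $w$ be a Neumann subsolution in $G$, of either sign, with $w\le m$ a.e.\ on $E_{1/2}$. We claim that $w\le m$ a.e.\ on $D$. Put $\phi=(2\zeta-1)^+$ and test with $(w-m)^+\phi^p$. This gives
\[
\int\phi^p|\nabla(w-m)^+|^p\le C\int\big((w-m)^+\big)^p|\nabla\phi|^p=0 .
\]
So $\phi\,(w-m)^+$ has zero gradient in $\Omega$. It vanishes on $B_{\gamma(t)}$, hence everywhere.

\emph{Step 2: subsolutions.} Let $q\ge p$. Let $\Phi$ be the convex $C^1$ function which equals $s^{q/p}$ for $0\le s\le m$ and is affine for $s\ge m$. The function $H(s)=\int_0^s(\Phi')^p$ satisfies $H\le(\Phi')^{p-1}\Phi$. Testing with $H(u)\psi^p$ and using Young's inequality, we obtain
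\[
\int\psi^p|\nabla\Phi(u)|^p\le C\int\Phi(u)^p|\nabla\psi|^p .
\]
Apply \eqref{sobolev} to $\psi\Phi(u)$ and let $m\to\infty$. We get, with $C$ independent of $q$,
\begin{equation}\label{step}
\Big(\int_{E_{\sigma'}}u^{\kappa q}\,d\nu\Big)^{1/\kappa}\le\frac{C}{(\sigma'-\sigma)^{p}}\int_{E_\sigma}u^q\,d\nu .
\end{equation}
Iterate with the exponents $\kappa^iq$ and the levels $\sigma'-2^{-i}(\sigma'-\sigma)$. Since $\sum_{i\ge0}\kappa^{-i}=n$, this yields
\begin{equation}\label{sup}
\sup_{E_{\sigma'}}u^q\le\frac{C}{(\sigma'-\sigma)^{np}}\int_{E_\sigma}u^q\,d\nu .
\end{equation}
The case $q=p$ shows that $u$ is bounded on $E_\sigma$ for every $\sigma>0$. Together with \eqref{poincare} and Step 1, it proves (i).

\emph{Step 3: small and negative powers.} Now let $u$ be a solution. After adding a constant, which we let tend to zero at the end, we may assume $\inf u>0$. Let
\[
\mathcal Q=\{\pm(p-1)\kappa^{i+1/2}:i\in\mathbb Z\}.
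\]
For $q\in\mathcal Q$ with $q<p$, put $\beta=q-p+1$ and test with $u^\beta\psi^p$. This gives
\[
\int\psi^p|\nabla u^{q/p}|^p\le C\,|q/\beta|^p\int u^q|\nabla\psi|^p .
\]
The ratio $|q/\beta|$ is bounded on $\mathcal Q$. Hence \eqref{step}, and therefore \eqref{sup}, holds for all $q\in\mathcal Q$ with a constant independent of $q$. Testing with $u^{1-p}\hat\zeta^p$ gives
\begin{equation}\label{log}
\int\hat\zeta^p|\nabla\log u|^p\le C\int|\nabla\hat\zeta|^p\le Cr^{n-p}.
\end{equation}

\emph{Step 4: conclusion.} Let $v=\pm(\log u-(\log u)_{B_z})$, with either sign. By \eqref{poincare} and \eqref{log} we have $\int_{E_0}|v|\,d\nu\le C$. The function $S(\sigma)=\sup_{E_\sigma}v^+$ is nonincreasing, and it is finite for $\sigma>0$.

Let $1/4\le\sigma<\sigma'\le1/2$ and suppose that $S=S(\sigma)>1$. Choose a positive $q\in\mathcal Q$ with $qS\le\log S<\kappa qS$. By convexity,
\[
e^{qv}\le1+v^+e^{qS}/S\le1+v^+\qquad\text{on }E_\sigma .
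\]
Thus \eqref{sup}, with exponent $\pm q$, gives $qS(\sigma')\le\log X$, where $X=C(\sigma'-\sigma)^{-np}\ge1$. Hence $S(\sigma')\le\kappa S\log X/\log S$. It follows that either $S\le X^{2\kappa}$ or $S(\sigma')\le S/2$. In all cases, including $S\le1$,
\[
S(\sigma')\le\tfrac12S(\sigma)+C(\sigma'-\sigma)^{-2\kappa np}.
\]
We iterate this along the levels $(1+\theta^i)/4$, where $\theta<1$ satisfies $\theta^{2\kappa np}>1/2$. Since $S(1/4)<\infty$, we obtain $S(1/2)\le C$.

So $|\log u-(\log u)_{B_z}|\le C$ on $E_{1/2}$. By Step 1, applied to $u$ and to $-u$, the same bound holds on $D$. This is the first inequality in (ii). The second follows from the first and \eqref{log}, because $\hat\zeta=1$ on $D$. \qed

\subsection{H\"older continuity}

\begin{proof}[Proof of Corollary \ref{holder}]
Fix $o\in\Omega$ and $t_0$ with $k(o,\cdot)\le t_0$ on $K$. Put $K'=\{k(o,\cdot)\le t_0+2L\}$. Let $x\in\Omega\setminus K'$ and $\gamma=[o,x]$. Then $u$ is a Neumann solution in $U(t_0)$, and $u^\pm$ are subsolutions there by Lemma \ref{positivepart}. By Proposition \ref{moser}(i), $|u|$ is bounded on $U(t_0+L)$ by a constant independent of $x$.

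Applying \eqref{harnack} to $u-\inf_{U(t)}u$ reduces the oscillation by a fixed factor from $U(t)$ to $U(t+L)$. Hence $\osc_{U(t)}u\le C_ue^{-\alpha t}$ for $t_0+L\le t<k(o,x)$. Since $u$ is continuous in $\Omega\setminus K$ by the interior theory,
\begin{equation}\label{visual}
|u(x)-u(y)|\le C_ue^{-\alpha(x|y)_o},\qquad x,y\in\Omega\setminus K'.
\end{equation}
So $u$ extends continuously to the Gromov boundary.

Write $\varrho=\varrho(x,y)$. Suppose first that $\varrho\ge d(x)/16$. We use the diameter form of the Gehring--Hayman inequality \cite[Theorem 5.6]{N}, which states that $\operatorname{diam}[x,y]\le C\varrho(x,y)$. It shows that $d\le C\varrho$ on $[x,y]$. Therefore
\[
(x|y)_o\ge k(o,[x,y])-\delta\ge\log(d(o)/\varrho)-C,
\]
and \eqref{visual} gives the claim. Suppose next that $\varrho<d(x)/16$. After decreasing $\alpha$, the interior H\"older estimate \cite[Chapter 6]{HKM} gives
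\[
|u(x)-u(y)|\le C\Big(\frac{\varrho}{d(x)}\Big)^\alpha\osc_{B_x}u\le C_u\Big(\frac{\varrho}{d(x)}\Big)^\alpha e^{-\alpha k(o,x)}\le C_u\Big(\frac{\varrho}{d(o)}\Big)^\alpha .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Example \ref{sieve}]
The geometric assertions hold because $E$ is a nowhere dense subset of a hyperplane. Choose $f\in L^{1,p}(\Omega)\setminus L^{1,p}(B)$ and compact sets $K_i$ exhausting $\Omega$. Let $u_i$ minimize $\int|\nabla u|^p$ among functions equal to $f$ on $K_i$. Then $u_i$ is a Neumann solution in $\Omega\setminus K_i$, and
\[
\|\nabla(u_i-f)\|_p\le2\|\nabla f\|_{L^p(\Omega\setminus K_i)}\to0 .
\]
If the estimate of Corollary \ref{holder} held, each $u_i$ would be continuous across $E$. It would then belong to $L^{1,p}(B)$, by absolute continuity on lines. Since $L^{1,p}(B)$ is closed in $L^{1,p}(\Omega)$, this contradicts the choice of $f$.
\end{proof}

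\section{Potentials and the mixed problem}\label{sec-potential}

Fix $s\ge0$. In this section we write $t_j=s+jL$ and
\[
U_j=U(t_j),\qquad d_j=d(\gamma(t_j)),\qquad A_j=\{|h-t_j|<L\},\qquad\Sigma_j=\{|h-t_j|<1\}.
\]
We also put $\zeta_j=\eta_{t_j}$ and $\theta_j=(2\eta_{t_j-L/2}-1)^+$. Thus $\zeta_j$ is a test function in $U_j$ which equals $1$ on $U_{j+1}$, and $\theta_j$ is a test function in $U_{j-1}$ which equals $1$ on $U_j$.

Let $w\ge0$ be a Neumann solution in $A_j$. We apply case (II) of Proposition \ref{moser} with $t=t_{j-1}$. Since $\nabla\theta_j$ vanishes a.e.\ outside $D$, we get
\begin{equation}\label{layer}
\sup_{\Sigma_j}w\le C\inf_{\Sigma_j}w,\qquad\E(w,\theta_j)\le Cd_j^{\,n-p}\big(\inf_{\Sigma_j}w\big)^{p-1}.
\end{equation}
Note also that if $g\in L^{1,p}(U_{j-1})$ vanishes a.e.\ on $\Sigma_j\setminus U_j$, then $g\chi_{U_j}\in V(U_j)$.

\begin{lem}[Poisson modification]\label{poisson}
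Let $u\ge0$ be a Neumann supersolution in $U_0$, and let $A$ be a finite union of sets $A_j$ with $j\ge2$. Let $\tilde u\in u+V(A)$ satisfy $\E(\tilde u,\varphi)=0$ for all $\varphi\in V(A)$. Then $0\le\tilde u\le u$, and $\tilde u$ is a Neumann supersolution in $U_0$.
\end{lem}
\begin{proof}
The inequalities follow by testing with $\tilde u^-$ and $(\tilde u-u)^+$, which belong to $V(A)$. Put $w=u-\tilde u$. For a test function $\varphi\ge0$ in $U_0$, let $\varphi_\epsilon=(\varphi-w/\epsilon)^+$. Then $\varphi-\varphi_\epsilon\in V(A)$. By monotonicity,
\[
\E(\tilde u,\varphi)\ge\E(\tilde u,\varphi_\epsilon)-\E(u,\varphi_\epsilon)\ge\int_{\{0<w<\epsilon\varphi\}}\big(\A(x,\nabla\tilde u)-\A(x,\nabla u)\big)\cdot\nabla\varphi .
\]
The right side tends to zero with $\epsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{wolff}}
Let $N\ge3$ be the largest multiple of $3$ with $t_{N+2}\le\tau$. In this proof $j$ runs over multiples of $3$. Let $\tilde u$ be the modification of $u$ in $A=A_3\cup A_6\cup\dots\cup A_N$. For $0\le j\le N$ the gradient of $\zeta_{j+1}$ vanishes on $A$, so
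\begin{equation}\label{sameflux}
\E(\tilde u,\zeta_{j+1})=\E(u,\zeta_{j+1}).
\end{equation}
Put $w_0=\tilde u$. For $3\le j\le N$ define $w_j\in V(U_j)$ by
\[
\E(w_j,\varphi)=\E(\tilde u,\varphi)\qquad\text{for all }\varphi\in V(U_j).
\]
Testing with $w_j^-$ shows that $w_j\ge0$. For $j\le N-3$ the function $w_j$ is a Neumann solution in $A_{j+3}$. Put $m_j=\inf_{\Sigma_{j+3}}w_j$, so that $w_j\le Cm_j$ on $\Sigma_{j+3}$ by \eqref{layer}. The functions
\[
(w_j-Cm_j-w_{j+3})^+\chi_{U_{j+3}}\qquad\text{and}\qquad(m_j+w_{j+3}-w_j)^+\chi_{U_{j+3}}
\]
belong to $V(U_{j+3})$, where $\E(w_j,\cdot)$ and $\E(w_{j+3},\cdot)$ agree. By comparison both vanish, that is,
\begin{equation}\label{telescope}
m_j+w_{j+3}\le w_j\le Cm_j+w_{j+3}\qquad\text{in }U_{j+3}.
\end{equation}
Since $\tilde u=u$ in $U_{N+1}\supset U(\tau-L)$, summation gives
\begin{equation}\label{sum}
\sum_{j\le N-3}m_j\le u\le C\sum_{j\le N-3}m_j+w_N\qquad\text{in }U(\tau-L).
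\end{equation}

For the lower bound, let $j\le N-3$. By \eqref{sameflux}, the inequality $\zeta_{j+4}\le\theta_{j+3}$ and \eqref{layer},
\[
\mu(U_{j+5})\le\E(u,\zeta_{j+4})\le\E(\tilde u,\theta_{j+3})=\E(w_j,\theta_{j+3})\le Cd_j^{\,n-p}m_j^{p-1}.
\]
The intervals $[t_{j+5},t_{j+8}]$ cover $[s+5L,\tau]$, and on each of them $d(\gamma(t))$ is comparable to $d_j$. Hence $\W(s+5L,\tau)\le C\sum m_j$.

For the upper bound, let $3\le j\le N$ and $y=\gamma(t)$ with $t_j\le t\le t_{j+5}$. Put $m=\inf_{B_y}w_j$ and $f=\min\{w_j,m\}$. Then $f=m$ on $B_y$, $f=0$ on $B_{\gamma(t_j-1)}$, and $0\le f\le m\zeta_{j-2}$. By \eqref{chain} and \eqref{sameflux},
\[
d_j^{\,n-p}m^p\le C\int|\nabla f|^p\le C\E(w_j,f)=C\E(\tilde u,f)\le Cm\,\E(u,\zeta_{j-2})\le Cm\,\mu(U_{j-2}).
\]
Thus $m\le C\,\W(t_{j-3},t_{j-2})$. With $t=t_{j+3}$ this bounds $m_j$ for $3\le j\le N-3$. With $j=N$ and $t=\tau$ it bounds $\inf_{B_{\gamma(\tau)}}w_N$. Finally, $m_0\le\inf_{U_3}\tilde u\le\inf_{U_3}u$ by \eqref{telescope}. The theorem now follows from \eqref{sum}. \qed

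\subsection{Proof of Theorem \ref{wiener}}
We take $s=0$ in the notation above and put
\[
R_j=d_j^{\frac{p-n}{p-1}},\qquad\omega_j=c_j^{\frac1{p-1}}R_j .
\]
The series in the theorem is $\sum\omega_j$. By Proposition \ref{cutoff}(iii) the function $2\zeta_j$ is admissible for $c_j$, so $\omega_j\le C$. Since $V_F$ is an ideal, testing with $(u_f-\sup f)^+$ and $(\inf f-u_f)^+$ shows that $\inf f\le u_f\le\sup f$.

\medskip
\emph{Sufficiency.} Assume that $\sum\omega_j=\infty$. Let $u=u_f$ and $m>f(\xi)$, and choose $j_0$ with $f\le m$ on $U_{j_0}$. There $w=(u-m)^+$ satisfies $w\le|u-f|$. By the ideal property and Lemma \ref{positivepart}, $w$ is a Neumann subsolution in $U_{j_0}$. Put $M_j=\sup_{U_j}w$. We claim that
\begin{equation}\label{decay}
M_{j+2}\le(1-c\,\omega_{j+3})M_j,\qquad j\ge j_0 .
\end{equation}
The series diverges over the even or over the odd indices, so \eqref{decay} gives $M_j\to0$. Hence $\limsup_{x\to\xi}u\le f(\xi)$, and the same argument for $-f$ shows that $\xi$ is regular.

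To prove \eqref{decay}, assume $M_j>0$. The function $v=1-w/M_j$ is a nonnegative Neumann supersolution in $U_j$. Let $\tilde v$ be its Poisson modification in $A_{j+2}$. Put $a=\inf_{\Sigma_{j+2}}\tilde v$ and $b=\sup_{\Sigma_{j+2}}\tilde v$, so that $b\le Ca$. Testing with $(a-\tilde v)^+\chi_{U_{j+2}}$ shows that $v\ge\tilde v\ge a$ in $U_{j+2}$. It therefore suffices to prove $a\ge c\,\omega_{j+3}$. This is clear if $b>1/2$, so let $b\le1/2$.

The function $\varphi=2(\tilde v-b)^+\chi_{U_{j+2}}$ lies in $V(U_{j+2})$, and $\varphi\le2\theta_{j+2}$. By \eqref{layer},
\begin{equation}\label{energy}
\int|\nabla\varphi|^p\le C\E(\tilde v,\varphi)\le C\E(\tilde v,\theta_{j+2})\le Cd_j^{\,n-p}a^{p-1}.
\end{equation}
In $U_{j+3}$ we have $\tilde v=v$, and hence $\varphi\ge1-2|u-f|/M_j$. So $\psi=(\zeta_{j+3}-\varphi)^+$ belongs to $V_F$. Choose $\psi_i\to\psi$ vanishing near $F$, with $0\le\psi_i\le\psi$. The functions $\varphi_i=\varphi+\psi-\psi_i\in V(U_{j+2})$ converge to $\varphi$, and $\varphi_i\ge\zeta_{j+3}$ near $F$. By the continuity of $\zeta_{j+3}$ on $\Omega^*$, the product $4\zeta_{j+3}\varphi_i$ is admissible for $c_{j+3}$. By \eqref{sobolev} and Proposition \ref{cutoff}(ii), its energy is at most $C\int|\nabla\varphi_i|^p$. Letting $i\to\infty$ and using \eqref{energy}, we get $c_{j+3}\le Cd_j^{\,n-p}a^{p-1}$, as required.

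\medskip
\emph{Necessity.} Assume that $\sum\omega_j<\infty$. We first show that
\begin{equation}\label{parabolic}
\sum_jR_j=\infty .
\end{equation}
Otherwise put $\rho_j=\sum_{i\ge j}R_i$. A function admissible for $c_j$ vanishes on $B_{\gamma(t_j-1)}$ and is at least $1$ on $B_{\gamma(t)}$ for large $t$. So \eqref{chain} gives $c_j\ge c\rho_j^{1-p}$. Then $\sum_{j\ge i}\omega_j\ge c\sum_{j\ge i}R_j/\rho_j\ge c$ for every $i$, a contradiction.

Fix a large index $i$. Put $K=F\cap\overline{U_{i+1}}$ and $W=V_K\cap V(U_i)$. All functions with values in $[0,1]$ that are admissible for $c_i$ lie in one coset of $W$. Let $v$ be the element of this coset with $\E(v,\cdot)=0$ on $W$. Then
\[
0\le v\le1,\qquad1-v\in V_K,\qquad\int|\nabla v|^p\le Cc_i .
\]
By Lemma \ref{positivepart}, applied to $1-v$, the function $v$ is a Neumann supersolution in $U_i$. Let $\mu$ be the set function associated with $v$.

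Let $j>i$, let $\varphi$ be admissible for $c_j$ with $0\le\varphi\le1$, and let $\psi$ be a test function in $U_{j+1}$ with $0\le\psi\le1$. Testing with $(1-v)\varphi^p\in W$ gives $\|\varphi\nabla v\|_p\le C\|\nabla\varphi\|_p$. The function $(\psi-\varphi^p)^+$ vanishes near $K$, so it lies in $W$. Therefore
\[
\E(v,\psi)\le\E(v,\varphi^p)+\E(v,(\psi-\varphi^p)^+)=\E(v,\varphi^p)\le C\|\varphi\nabla v\|_p^{p-1}\|\nabla\varphi\|_p\le C\|\nabla\varphi\|_p^p .
\]
Hence $\mu(U_{j+1})\le Cc_j$. Also $\inf_{U_{i+5}}v\le C\omega_i^{1-1/p}$, by \eqref{chain} and the energy bound for $v$. We apply Theorem \ref{wolff} in $U_{i+2}$. If $i$ is large enough, we obtain for all large $\tau$
\begin{equation}\label{small}
\inf_{B_{\gamma(\tau)}}v\le C\omega_i^{1-1/p}+C\sum_{j\ge i}\omega_j\le\frac14 .
\end{equation}

With this $i$ fixed, take the boundary data
\[
f=\Big(\sum_{j=i+3}^lR_j\Big)^{-1}\sum_{j=i+3}^lR_j\zeta_j .
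\]
Then $f\in C(\Omega^*)$, $0\le f\le1$, $f(\xi)=1$, and $f=0$ outside $U_{i+3}$. The gradients of the $\zeta_j$ have disjoint supports, so
\[
\int|\nabla f|^p\le C\Big(\sum_{j=i+3}^lR_j\Big)^{1-p}.
\]
By \eqref{parabolic} this tends to zero as $l\to\infty$. Since $\|\nabla u_f\|_p\le C\|\nabla f\|_p$ and $1\notin V_F$, the solution $u=u_f$ tends to zero in $L^{1,p}(\Omega)$ as well. In $A_i$ we have $0\le u=|u-f|$, so $u$ is a Neumann subsolution there by Lemma \ref{positivepart}. By Proposition \ref{moser}(i) we may fix $l$ so that $u\le1/4$ on $\Sigma_i$.

The function $\varphi=(u-v-1/4)^+\chi_{U_i}$ lies in $V(U_i)$, and
\[
\varphi\le|u-f|+\min\{f,1-v\}.
\]
The last term belongs to $V_F$, because $1-v\in V_K$ and $f$ vanishes near $F\setminus K$. Thus $\varphi\in V_F\cap W$, and $\E(u,\varphi)=\E(v,\varphi)=0$. By comparison, $\varphi=0$. Now \eqref{small} gives $\inf_{B_{\gamma(\tau)}}u\le1/2<f(\xi)$ for all large $\tau$, so $\xi$ is not regular. \qed

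\section{Gromov hyperbolic domains}\label{sec-hyperbolic}

\subsection{Construction of the cut-off functions}\label{construction}
The main point is the following property of the inner distance.

\begin{lem}\label{straighten}
Let $k(z,b)\le K$. Put $g=\lambda(z,\cdot)$ and
\[
\tilde g(x)=\sup_\beta\,\min_\beta g,
\]
where $\beta$ runs over the curves from $x$ to $b$ in $\Omega$. Then $\tilde g$ is $1$-Lipschitz with respect to $\lambda$. It is locally constant outside $J(z,M)$, for some $M=M(n,\delta,K)$.
\end{lem}
\begin{proof}
Clearly $\tilde g\le g$. Attaching a curve of length $l$ at the start of $\beta$ lowers $\min_\beta g$ by at most $l$. This gives the Lipschitz bound.

Suppose $\tilde g(x)<g(x)$. Choose a ball $B\subset\Omega$ around $x$ with $\sup_B\tilde g<\inf_Bg$. Joining $x',x''\in B$ by a segment, we see that
\[
\tilde g(x')\ge\min\{\inf_Bg,\tilde g(x'')\}=\tilde g(x'').
\]
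So $\tilde g$ is constant on $B$.

Suppose now that $\tilde g(x)=g(x)$, and let $y\in[z,x]$. Then $k(y,[b,x])\le K+\delta$. Put $C_0=(c_0+1)e^{K+\delta}$. By ball separation, every curve from $x$ to $b$ and every curve from $x$ to $z$ passes within $\lambda$-distance $C_0d(y)$ of $y$. The first fact gives
\[
g(x)=\tilde g(x)\le g(y)+C_0d(y).
\]
The second gives
\[
g(x)\ge g(y)+\lambda(y,x)-2C_0d(y).
\]
Hence $\lambda(x,y)\le3C_0d(y)$ for all $y\in[z,x]$, that is, $x\in J(z,3C_0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cutoff}]
Put
\[
C_1=(c_0+1)e^\delta,\qquad N=2c_0e^\delta C_1,\qquad L=4N+16\delta .
\]
By \eqref{fourpoint}, the height $h'$ of $\gamma|_{[0,t+L/2]}$ satisfies $\min\{h,t+L/2\}-\delta\le h'\le h$. We may therefore assume that $\gamma=[o,a]$ has length $T=t+L/2$, provided that we prove (i) with $3\delta$ in place of $2\delta$.

Let $s$ minimize $d(\gamma(\cdot))$ on the interval $[t+4\delta,\,t+4\delta+2N]$. Put $z=\gamma(s)$ and $r=d(z)$. Suppose first that $s$ lies in the first half of this interval. Put $\tau=s+N+\delta$ and $b=\gamma(\tau)$, and let $g,\tilde g$ be as in Lemma \ref{straighten}. We claim that
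\begin{equation}\label{twosides}
\tilde g\le C_1r\ \text{ where }h\le s,\qquad\qquad\tilde g\ge2C_1r\ \text{ where }h\ge\tau .
\end{equation}

Let $h(x)\le s$. Lemma \ref{height}(i) gives $(x|o)_b\ge\tau-s=k(b,z)$. By \eqref{tripod} we have $k(z,[b,x])\le\delta$. So every curve from $x$ to $b$ passes within $\lambda$-distance $C_1r$ of $z$, and $\tilde g(x)\le C_1r$.

Next let $w$ be any point with $h(w)\ge s+N$. Lemma \ref{height}(i) gives $(w|a)_z\ge N$. By \eqref{tripod}, the initial part of $[z,w]$ of length $N$ stays within $\delta$ of $\gamma([s,s+N])$. By the choice of $s$, we have $d\ge e^{-\delta}r$ on that part, so its Euclidean length is at least $e^{-\delta}Nr$. The Gehring--Hayman inequality gives
\[
g(w)\ge e^{-\delta}Nr/c_0=2C_1r .
\]
Now let $h(x)\ge\tau$, and let $\alpha$ be a geodesic from $o$ to $x$. By \eqref{tripod}, $k(\alpha(\tau),b)\le\delta$. Follow $\alpha$ from $x$ back to $\alpha(\tau)$, and then a geodesic to $b$. Since $h$ is $1$-Lipschitz and nondecreasing along $\alpha$, we have $h\ge\tau-\delta=s+N$ on this curve. So $g\ge2C_1r$ on it, and \eqref{twosides} follows.

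We define
\[
\eta_t=\min\Big\{1,\Big(\frac{\tilde g}{C_1r}-1\Big)^+\Big\}.
\]
If $s$ lies in the second half of the interval, we apply this construction to the reversed geodesic and subtract the resulting function from $1$. In both cases $\eta_t=0$ where $h\le t+3\delta$, and $\eta_t=1$ where $h\ge t+2N+5\delta=T-3\delta$. This proves (i). Part (ii) follows from Lemma \ref{straighten}, Lemma \ref{john}(i) and \eqref{elementary}.

For (iii), let $J=J(z,M)$ be the core from Lemma \ref{straighten}. Let $x\in J$, and let $\beta$ be the geodesic from $z$ to $x$ in the definition of $J$. Let $l(\sigma)$ be the Euclidean length of the part of $\beta$ after time $\sigma$. By the Gehring--Hayman inequality,
\[
l(\sigma)\le c_0M\,d(\beta(\sigma))=-c_0M\,l'(\sigma).
\]
So $l(\sigma)\le Cre^{-c\sigma}$. Applying this to the last unit of time, and using \eqref{elementary} when $k(z,x)\le1$, we get
\[
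d(x)\le Cre^{-ck(z,x)}\qquad\text{for }x\in J .
\]
For arbitrary $x,x'\in\Omega$, the point at time $\sigma$ on $[x,x']$ has $k$-distance at least $(x|x')_z+|\sigma-(z|x')_x|$ from $z$. Hence the Euclidean length of $[x,x']\cap J$ is at most $Cre^{-c(x|x')_z}$. By Lemma \ref{straighten},
\[
|\eta_t(x)-\eta_t(x')|\le Ce^{-c(x|x')_z},
\]
which proves (iii).
\end{proof}

\subsection{Hyperbolicity from the Harnack inequality}\label{converse}
It remains to prove the converse in Theorem \ref{main}. Let $\Omega\subsetneq\R^n$ be any domain in which \eqref{harnack} holds for the $n$-Laplacian. Constants now depend on $n$ and on the two constants in that hypothesis.

A \emph{$\rho$-detour} in a geodesic space is a curve that avoids the open ball of radius $\rho$ about some point of a geodesic joining its endpoints. We use the following criterion.

\begin{thm}[Bonk \cite{Bo}]\label{bonk}
Let $G(\rho)$ be the infimum of the lengths of the $\rho$-detours in a geodesic metric space. The space is Gromov hyperbolic if and only if $G(\rho)/\rho\to\infty$ as $\rho\to\infty$.
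\end{thm}

\begin{lem}\label{smallcap}
If $k(x,y)$ is large, there is $f\in L^{1,n}(\Omega)$ with $f=0$ on $B_x$, $f=1$ on $B_y$ and $\int|\nabla f|^n\le Ck(x,y)^{1-n}$.
\end{lem}
\begin{proof}
Let $\gamma=[x,y]$ and $1\le t\le T-L-3$. Let $u$ minimize $\int|\nabla u|^n$ among functions that vanish on $\{h\le t\}$ and equal $1$ on $B_{\gamma(t+1)}$. Then $0\le u\le1$, and comparison with a bump function gives $\int|\nabla u|^n\le C$.

The function $u$ is a Neumann solution in $U(t+2)$. It is a supersolution in $U(t)$, because $\min\{u+\epsilon\varphi,1\}$ is a competitor for every test function $\varphi\ge0$ in $U(t)$. The interior weak Harnack inequality \cite[Chapter 3]{HKM}, applied along a chain of balls centred on $\gamma$, gives $u\ge c$ on $B_{\gamma(t+L+3)}$. By \eqref{harnack}, $u\ge c$ on all of $U(t+L+2)$, with a smaller $c$.

Thus $\min\{1,u/c\}$ has bounded energy, vanishes on $\{h\le t\}$, and equals $1$ on $U(t+L+2)$. We can take $m\ge cT$ such functions whose layers $\{t<h\le t+L+2\}$ are disjoint. Their average has energy at most $Cm^{1-n}$.
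\end{proof}

\begin{lem}\label{crossing}
For every $K$ there is $D=D(K)$ with the following property. Let $\gamma$ be a geodesic segment and $1\le t\le T-L-1$. If $h(x)\le t-1$, $h(x')\ge t+L+1$ and $k(x,x')\le K$, then $k(x,\gamma(t))\le D$.
\end{lem}
\begin{proof}
Put $y=\gamma(t-1)$ and $y'=\gamma(t+L+1)$. We may assume that $k(x,y)$ is large. Let $u$ minimize $\int|\nabla u|^n$ among functions equal to $0$ on $B_x$ and to $1$ on $B_y$. Put $\epsilon=\|\nabla u\|_n$. Then $u\ge0$, and $u$ is a Neumann solution in $U(t)$. By \eqref{chain} with $p=n$,
\[
u_{B_{x'}}\le C(1+K)\epsilon,\qquad u_{B_{y'}}\ge1-C\epsilon .
\]
Both balls lie in $U(t+L)$, so \eqref{harnack} gives $\epsilon\ge c/(1+K)$. By Lemma \ref{smallcap} this bounds $k(x,y)$ in terms of $K$.
\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{main}]
Fix $A\ge1$. Let $\beta$ be a $\rho$-detour in $(\Omega,k)$ of length at most $A\rho$, with $\rho$ large. Let $\gamma$ be the geodesic joining its endpoints, and let $\gamma(s)$ be the centre of the avoided ball. Then $\rho\le s\le T-\rho$, and $h$ runs from $0$ to $T$ along $\beta$.

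The interval $[s-\rho/2,s+\rho/2]$ contains at least $\rho/(2L+4)$ nonoverlapping intervals of the form $[t-1,t+L+1]$. The first times at which $h$ reaches their endpoints determine nonoverlapping subcurves of $\beta$. One of these has length at most $K=A(2L+4)$. By Lemma \ref{crossing}, its initial point is within $D(K)+\rho/2$ of $\gamma(s)$. Hence $\rho\le2D(K)$.

So for each $A$ we have $G(\rho)\ge A\rho$ for all large $\rho$. By Theorem \ref{bonk}, $\Omega$ is Gromov hyperbolic.
\end{proof}

\end{document}
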